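\documentclass[11pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathfrak X}

\title{Beyond Babai's Bound: Covering and Metric Dimension\\
in Coherent Configurations and Finite Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

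\begin{abstract}
Babai proved in 1981 that a primitive coherent configuration of rank at
least three on $v$ points has a resolving set of size $O(\sqrt v\log v)$.
This is the standard general bound on the metric dimension of primitive
distance-regular graphs. We improve it to $O(\sqrt{v\log v})$, by showing
that the class dimension is at most a constant times the distinguishing
number. We also find the metric dimension of Grassmann graphs
asymptotically: for fixed $q$ and $k$ it is $(1+o(1))q^n/(q^k-1)$, the size
of a spread. The lower bound uses the Furstenberg--Katznelson density
theorem, and the upper bound uses partial spreads of high girth. The same
method determines the class dimension of attenuated-space schemes. For
bilinear forms graphs of diameter $d\geq2$, we show that the entropy lower
bound is never asymptotically sharp, but is correct within a factor $O(d)$.
\end{abstract}

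\section{Introduction}

A set $S$ of vertices of a connected graph $G$ is \emph{resolving} if no two
vertices have the same list of distances to the members of $S$, which are
called landmarks. The least size of a resolving set is the metric dimension
$\mu(G)$, introduced by Slater \cite{Slater} and by Harary and Melter
\cite{HararyMelter}. Replacing distances by the relations of an association
scheme or a coherent configuration gives the class dimension, written
$\cdim$. Bailey and Cameron \cite{BaileyCameron} survey both parameters.

The basic upper bound comes from sampling. If there are $v$ points and every
pair is distinguished by at least $D$ of them, then about $(2v/D)\ln v$
random landmarks suffice. Babai showed that $D=\Omega(\sqrt v)$ in primitive
strongly regular graphs \cite{Babai1980}, and then in all primitive coherent
configurations $\X$ of rank at least three \cite{Babai1981}. He deduced that
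\[
        \cdim(\X)<4\sqrt v\,\log v,
\]
and from this his bound on the order of uniprimitive permutation groups.
The triangular graphs show that the factor $\sqrt v$ is necessary
\cite[Corollary~3.33]{BaileyCameron}. Much smaller sets are now known to
identify all points if color refinement is allowed afterwards, apart from
explicit exceptions; see Sun and Wilmes \cite{SunWilmes}. Those sets need
not be resolving. For resolving sets, the order of Babai's bound has to our
knowledge not been improved, even for strongly regular graphs; see
\cite{Bailey} and the recent paper of Beke \cite{Beke}.

For the classical finite geometries, the early bounds came from incidence
constructions. These are due to Bailey and Meagher for Grassmann graphs
\cite{BaileyMeagher}, Feng and Wang for bilinear forms graphs
\cite{FengWang}, and Guo, Li, and Wang for attenuated spaces
\cite{GuoLiWang}. Vazquez \cite{Vazquez} used entropy to prove lower bounds
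of the same exponential order. In diameter $k$, his bound for Grassmann
graphs differs from the upper bound by a factor of about $q^{2k-2}/k$. He
asked for the leading constants for attenuated spaces, and whether entropy
gives the true constant for bilinear forms graphs. He also showed, for dual
polar graphs, that sampling whole pencils of landmarks removes the logarithm
incurred by sampling single landmarks. Beke \cite{Beke} has since improved
several of the bounds in diameter two.

Our main result is that sampling in bundles works in every primitive
coherent configuration. We prove that $\cdim(\X)=O(D)$, and therefore
\[
        \cdim(\X)=O\bigl(\sqrt{v\log v}\bigr).
\]
When $D$ is small, one relation contains almost all pairs, and the bundles
are the neighborhoods in the graph formed by the other relations. Balancing
a neighborhood against a random set is familiar from domination in graphs of
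diameter two \cite{DHHY}, and neighborhoods have been used to resolve Moore
graphs \cite{BHM}. Our task is to show that a random neighborhood
distinguishes any given pair with only polynomially small probability of
failure. We do not reach $O(\sqrt v)$ in general. We do reach it for
strongly regular graphs outside a narrow range of parameters, in which we
know of no infinite family.

Our other results show that in Grassmann graphs and attenuated spaces the
answer is set by covering rather than by entropy. The landmarks must cover
almost every point of the underlying projective space, and it is enough to
cover almost every point once.

\subsection*{Main results}

Write $[k]=(q^k-1)/(q-1)$. In the last three rows below, $q$ and the
parameter $k$, $m$, or $d\geq2$ are fixed, $n$ and $\ell$ tend to infinity,
and factors $1+o(1)$ are omitted.
\begin{center}
\small
\begin{tabular}{lll}
\toprule
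Quantity & Earlier general bounds & This paper \\
\midrule
$\cdim(\X)$, $v$ large &
at most $4\sqrt v\log v$ \cite{Babai1981} &
at most $13\sqrt{v\ln v}$ \\
\addlinespace
$\mu(G_q(n,k))/q^n$ &
$\dfrac{k}{(q-1)[k]^2}$ to $\dfrac1{q-1}$ \cite{Vazquez,BaileyMeagher} &
equal to $\dfrac1{q^k-1}$ \\
\addlinespace
$\cdim(\Omega_m)/q^{n+\ell}$ &
$\dfrac{m}{(q-1)[m]^2}$ to $\dfrac1{q-1}$ \cite{Vazquez,GuoLiWang} &
equal to $\dfrac1{q^m-1}$ \\
\addlinespace
$\mu(H_q(n,d))/q^n$ &
$\dfrac d{[d]}$ to $q^{d-1}$ \cite{Vazquez,FengWang} &
above $\dfrac d{[d]}$, at most $\dfrac{6d^2}{q^{d-1}}$ \\
\bottomrule
\end{tabular}
\end{center}
The first row applies in particular to all primitive distance-regular graphs
of diameter at least two, and its proof is self-contained. The second and
third rows use two published theorems, which are stated in
Section~\ref{sec:grassmann}.

\subsection*{Organization}

Section~\ref{sec:sampling} contains the definitions and the sampling lemma.
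Sections~\ref{sec:grassmann}, \ref{sec:bilinear}, and~\ref{sec:attenuated}
treat Grassmann graphs, bilinear forms graphs, and attenuated spaces.
Section~\ref{sec:pcc} improves Babai's bound and depends only on
Section~\ref{sec:sampling}.

\section{Relation codes and sampling}\label{sec:sampling}

A (homogeneous) \emph{coherent configuration} $\X$ of rank $r$ on a set
$\Omega$ of $v$ points is a surjective coloring
$c:\Omega\times\Omega\to\{0,\ldots,r-1\}$ with three properties. First,
$c(x,y)=0$ exactly when $x=y$. Second, the color $i=c(x,y)$ determines
$i^*=c(y,x)$. Third, for all colors $i,j$, the number of $z$ with $c(x,z)=i$
and $c(z,y)=j$ depends only on $c(x,y)$. We refer to the third property as
\emph{coherence}.

Put $R_i(x)=\{y:c(x,y)=i\}$. Its size $v_i=v_{i^*}$ does not depend on $x$,
and we write $v_{\max}$ for the largest $v_i$. The configuration is
\emph{primitive} if, for every $i\neq0$, the arcs of color $i$ form a
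strongly connected digraph.

\begin{definition}
For $x,y\in\Omega$ let
\[
        \Delta(x,y)=\{z:c(z,x)\neq c(z,y)\}.
\]
A set is \emph{resolving} if it meets $\Delta(x,y)$ whenever $x\neq y$, and
$\cdim(\X)$ is the least size of such a set. The \emph{distinguishing
number} is $D=\min_{x\neq y}|\Delta(x,y)|$.
\end{definition}

For a distance-regular graph colored by distance, $\cdim$ is the metric
dimension. In general $|\Delta(x,y)|$ depends only on $c(x,y)$, and
$\Delta(x,y)\subseteq\Delta(x,u)\cup\Delta(u,y)$ for all $u$.

The following union bound is used with single points in \cite{Babai1981} and
with pencils in \cite{Vazquez}.

\begin{lemma}\label{lem:bundle}
Let $B$ be a random subset of $\Omega$ with at most $b$ points. Suppose that
$\Prob(B\cap\Delta(x,y)=\emptyset)\leq p$ for all $x\neq y$. If $t$ is a
positive integer with $v^2p^t\leq1$, then $\cdim(\X)\leq tb$. In particular,
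\begin{equation}\label{eq:sampling}
        \cdim(\X)\leq\left\lceil\frac{2v\ln v}{D}\right\rceil.
\end{equation}
\end{lemma}

\begin{proof}
The union of $t$ independent copies of $B$ fails to be resolving with
probability at most $\binom v2p^t<1$. For \eqref{eq:sampling}, let $B$
consist of one uniform point and take $p=e^{-D/v}$.
\end{proof}

\section{Grassmann graphs}\label{sec:grassmann}

The vertices of $G_q(n,k)$ are the $k$-subspaces of $V=\F_q^n$, and the
distance between $X$ and $Y$ is $k-\dim(X\cap Y)$. A \emph{point} is a
one-dimensional subspace. A \emph{partial spread} is a family of
$k$-subspaces, no two of which share a point. Implied constants in this
section depend on $q$ and $k$.

\begin{theorem}\label{thm:grassmann}
Fix $q$ and $k\geq2$. There is $\gamma=\gamma(q,k)>0$ such that, as
$n\to\infty$,
\[
        (1-o(1))\frac{q^n}{q^k-1}
        \leq\mu(G_q(n,k))
        \leq\frac{q^n}{q^k-1}+O\bigl(q^{(1-\gamma)n}\bigr).
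\]
\end{theorem}

The entropy bound of \cite{Vazquez} is thus too small by a factor $[k]/k$,
and the bound of \cite{BaileyMeagher} is too large by a factor $[k]$. For
$k=2$ and even $n$, Beke \cite{Beke} showed that a spread together with all
lines through a point is resolving. That set is asymptotically $2+1/q$ times
the optimum.

\subsection{Uncovered flats and the lower bound}

We use the density theorem for affine subspaces. It is due to Furstenberg
and Katznelson \cite[Theorem~9.10]{FK}; see \cite{FY} for this formulation.

\begin{theorem}[Furstenberg--Katznelson]\label{thm:FK}
Fix $q$, $k$, and $\eps>0$. For all sufficiently large $n$, every subset of
$\F_q^n$ of size at least $\eps q^n$ contains an affine subspace of
dimension $k$.
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:grassmann}]
Let $S$ be a resolving set, and let $R$ be the set of vectors lying in no
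member of $S$. Then $0\notin R$, and $R$ is closed under nonzero scalars.

Suppose that $R$ contains a coset $x+K$ of a $k$-subspace $K$, so that
$x\notin K$. Choose a hyperplane $H$ of $K$ and a vector $w\in K\setminus H$.
The $k$-subspaces
\[
        X=H+\langle x\rangle,\qquad X'=H+\langle x+w\rangle
\]
are distinct, and all their vectors outside $H$ belong to $R$. Hence
$L\cap X=L\cap H=L\cap X'$ for every $L\in S$, a contradiction.

Theorem~\ref{thm:FK} now gives $|R|=o(q^n)$. Since
$|S|(q^k-1)\geq q^n-1-|R|$, the bound follows.
\end{proof}

\subsection{Sparse partial spreads}

Not every spread is resolving. The Desarguesian spread, for instance, cannot
distinguish a subspace from its multiples by elements of $\F_{q^k}^*$. We
use a vector space analogue of Erd\H{o}s's girth condition for Steiner
systems. High girth has played a similar role for Kneser and Johnson graphs
\cite{BHM,DreraSpiga}.

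\begin{definition}
A set of $s\geq2$ distinct $k$-subspaces is \emph{crowded} if its span has
dimension at most $s(k-1)+1$. A partial spread is \emph{sparse} if it has no
crowded subset with at most $[k]$ members.
\end{definition}

Two $k$-subspaces form a crowded set exactly when they share a point. We
obtain sparse partial spreads from the following case of a theorem of Glock,
Joos, Kim, K\"uhn, and Lichev \cite[Theorem~1.3]{GJKKL}. Delcourt and Postle
\cite{DelcourtPostle} independently proved a closely related result.

\begin{theorem}[Conflict-free matchings]\label{thm:matching}
For all $r,g\geq2$ there is $\eps_0>0$ such that the following holds for
every $\eps\in(0,\eps_0)$ and all sufficiently large $d$. Let $\mathcal H$
be an $r$-uniform, $d$-regular hypergraph on at most $\exp(d^{\eps^3})$
vertices, any two of which lie in at most $d^{1-\eps}$ edges. Let certain
sets of edges, with sizes between $3$ and $g$, be called conflicts. Suppose
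that for $3\leq s\leq g$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item each edge lies in at most $gd^{s-1}$ conflicts of size $s$;
\item for $2\leq s'<s$, any $s'$ edges lie in at most $d^{s-s'-\eps}$
conflicts of size $s$.
\end{enumerate}
Then $\mathcal H$ has a matching that contains no conflict and covers all
but a fraction $d^{-\eps^3}$ of the vertices.
\end{theorem}

\begin{lemma}\label{lem:sparse-exists}
For fixed $q$ and $k\geq2$ there is $\gamma>0$ such that $\F_q^n$ has a
sparse partial spread covering all but $O(q^{(1-\gamma)n})$ points.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $\mathcal H$ have the points as
vertices and the $k$-subspaces as edges. It is $[k]$-uniform and regular of
degree $d=\Theta(q^{n(k-1)})$, and two points lie in $O(q^{n(k-2)})$ edges.
The conflicts are the inclusion-minimal crowded sets of size between $3$ and
$[k]$.

Take $s'<s$ members of a conflict of size $s$, and let their span have
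dimension $w$. Every conflict of size $s$ containing them lies in a subspace
of dimension $s(k-1)+1$ containing that span. Each such subspace contains
$O(1)$ conflicts, so the number of these conflicts is
\[
        O\bigl(q^{n(s(k-1)+1-w)}\bigr).
\]
If $s'=1$, then $w=k$ and this is $O(d^{s-1})$. If $s'\geq2$, minimality
gives $w\geq s'(k-1)+2$, and the number is $O(d^{s-s'}q^{-n})$.

Theorem~\ref{thm:matching} therefore applies, with $g$ a large constant and
$\eps<\min\{\eps_0,1/k\}$. The matching is a partial spread, so it has no
crowded pair. As it contains no conflict, it is sparse.
\end{proof}

\subsection{The upper bound}

The next lemma is the main step. Two subspaces with equal responses would
force a crowded set.

\begin{lemma}\label{lem:sparse-resolves}
Let $\M$ be a sparse partial spread, and let $X,X'$ be $k$-subspaces with
$\dim(L\cap X)=\dim(L\cap X')$ for all $L\in\M$. If every point of $X$
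outside $X'$ lies in a member of $\M$, then $X=X'$.
\end{lemma}

\begin{proof}
Put $Z=X\cap X'$ and $\dim Z=k-j$, and suppose that $j\geq1$. Let
$L_1,\ldots,L_s$ be the members of $\M$ that meet $X\setminus Z$. Then
$1\leq s\leq[k]$. If $s=1$, then $L_1=X$, because $X\setminus Z$ spans $X$.
The hypothesis would then give $X'=L_1=X$. So $s\geq2$.

Write
\[
        z_i=\dim(L_i\cap Z),\qquad
        z_i+b_i=\dim(L_i\cap X)=\dim(L_i\cap X').
\]
Then $0\leq z_i\leq k-j$ and $1\leq b_i\leq j$. The $L_i$ partition
$X\setminus Z$, so
\begin{equation}\label{eq:partition}
        \sum_{i=1}^s q^{z_i}(q^{b_i}-1)=q^{k-j}(q^j-1).
\end{equation}
On integers $z\geq0$ and $b\geq1$, the function
\[
        f(z,b)=\frac{q^z(q^b-1)}{z+2b-1}
\]
is nondecreasing in each variable. Raising $z$ by one at least doubles the
numerator and at most doubles the denominator. Raising $b$ from $1$ to $2$
at least triples the numerator and at most triples the denominator. Raising
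$b\geq2$ by one at least doubles the numerator and multiplies the
denominator by at most $5/3$. Thus $f(z_i,b_i)\leq f(k-j,j)$, and
\eqref{eq:partition} gives
\[
        \sum_{i=1}^s(z_i+2b_i-1)\geq k+j-1.
\]

The subspace $Y=X+X'$ has dimension $k+j$. Its intersection with $L_i$
contains $(L_i\cap X)+(L_i\cap X')$, which has dimension $z_i+2b_i$. Hence
\[
        \dim(Y+L_1+\cdots+L_s)
        \leq k+j+\sum_{i=1}^s(k-z_i-2b_i)
        \leq s(k-1)+1.
\]
So $\{L_1,\ldots,L_s\}$ is crowded, a contradiction.
\end{proof}

Each uncovered point can be tested directly at bounded cost.

\begin{lemma}\label{lem:test}
Let $p$ be a point of a subspace $W\leq V$ with $\dim W\geq k^2$. There are
$k+1$ subspaces of $W$, each of dimension $k$, such that a $k$-subspace
$X\leq V$ meets all of them nontrivially if and only if $p\leq X$.
\end{lemma}

\begin{proof}
Since $\dim(W/p)\geq(k+1)(k-1)$, there are $k$-subspaces
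$L_0,\ldots,L_k$ of $W$ through $p$ whose images in $W/p$ have direct sum.
If $p\leq X$, then $X$ meets them all. If $p\not\leq X$ and
$0\neq x_i\in X\cap L_i$ for every $i$, then $x_0,\ldots,x_k$ are independent
modulo $p$. This is impossible because $\dim X=k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:grassmann}]
Take the partial spread $\M$ from Lemma~\ref{lem:sparse-exists}, and add the
$k+1$ subspaces of Lemma~\ref{lem:test} for each uncovered point. This uses
at most $q^n/(q^k-1)+O(q^{(1-\gamma)n})$ landmarks. Two vertices with the
same distances to them contain the same uncovered points, so they are equal
by Lemma~\ref{lem:sparse-resolves}.
\end{proof}

\section{Bilinear forms graphs}\label{sec:bilinear}

The vertices of $H_q(n,d)$ are the linear maps from a $d$-dimensional space
$U$ to $\F_q^n$, and the distance between two maps is the rank of their
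difference. Here the landmarks need not cover almost everything, and the
entropy constant $d/[d]$ of \cite{Vazquez} is much closer to the truth.

\begin{theorem}\label{thm:bilinear}
Let $d\geq2$. For every $q$ and every $n\geq2d-1$,
\[
        \mu(H_q(n,d))\leq6d^2q^{n-d+1}.
\]
For fixed $q$ and $d$, the number
$\delta=\liminf_{n\to\infty}\mu(H_q(n,d))/q^n$ satisfies
\[
        [d]\,\delta+\frac{\delta^d}{d!}\geq d+1.
\]
Consequently $d/[d]<\delta\leq12d\cdot d/[d]$.
\end{theorem}

For $d=2$ and large $q$, the strict inequality follows from \cite{Beke}. Our
lower bound extends the count used there.

\begin{proof}
For the upper bound, let $K$ be the field of order $q^{n-d+1}$. Regard $U$
as an $\F_q$-subspace of $K$, and write $\F_q^n=\F_q^{d-1}\oplus K$. A
vertex is then a pair of maps $X=(X_1,X_2)$. To each
$A\in\Hom(U,\F_q^{d-1})$ attach the $2|K|$ landmarks
\[
        u\mapsto(Au,\,au)\quad\text{and}\quad
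        u\mapsto(Au,\,au+u^q),\qquad a\in K.
\]
Let $P=\ker(X_1-A)$. A nonzero $u\in P$ is killed by the difference between
$X$ and exactly one landmark of each kind. These have $a=X_2u/u$ and
$a=X_2u/u-u^{q-1}$, respectively. No vector outside $P$ is killed, so the
distances determine $|P|$. If $P=\langle u\rangle$, they also determine the
two values of $a$, hence $u^{q-1}$, hence $P$ and $X|_P$.

Now choose $3d^2$ maps $A$ independently and uniformly. Fix $X_1$ and a
hyperplane $H<U$. The restriction $(X_1-A)|_H$ is a uniform square matrix,
so it is singular with probability at most
\[
        1-\prod_{i\geq1}(1-q^{-i})\leq q^{-1}+q^{-2}\leq q^{-1/3}.
\]
When it is nonsingular, $\ker(X_1-A)$ is a point outside $H$. There are
fewer than $q^{d^2}$ pairs $(X_1,H)$. So for some choice of the maps $A$,
the one-dimensional kernels span $U$ for every $X_1$. The attached landmarks
then determine every $X$.

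For the lower bound, let $S$ be resolving. Let $\nu(X)$ count the pairs
$(A,p)$ in which $A\in S$ and $p$ is a point of $\ker(X-A)$. Its mean over
all $X$ is $[d]\,|S|q^{-n}$. If all these kernels lie in a given hyperplane
$H$, then $X|_H$ determines the distances, and hence $X$. This accounts for
at most $[d]q^{n(d-1)}$ vertices.

For every other vertex the kernels span $U$, so $\nu(X)\geq d$. If equality
holds, then exactly $d$ landmarks are at distance $d-1$ from $X$ and the
rest are at distance $d$. At most $\binom{|S|}{d}$ vertices have this
property. Therefore
\[
        [d]\,|S|q^{-n}\geq d+1-\frac{(|S|q^{-n})^d}{d!}-O_{q,d}(q^{-n}).
\]
Letting $n\to\infty$ gives the inequality for $\delta$. The last assertion
follows from $d<[d]<2q^{d-1}$.
\end{proof}

\section{Attenuated-space association schemes}\label{sec:attenuated}

Let $V=W\oplus E$, where $\dim W=n$ and $\dim E=\ell$, and let
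$\pi:V\to W$ be the projection. The elements of $\Omega_m$ are the
$m$-subspaces of $V$ that meet $E$ trivially. The relation between $X$ and
$Y$ is the pair $(\dim(\pi X\cap\pi Y),\dim(X\cap Y))$.

\begin{theorem}\label{thm:attenuated}
Fix $q$ and $m\geq2$. As $n,\ell\to\infty$,
\[
        \cdim(\Omega_m)=(1+o(1))\frac{q^{n+\ell}}{q^m-1}.
\]
\end{theorem}

The same estimate holds for $m=1$, by the exact formula in \cite{Vazquez}.

\begin{proof}
Let $S$ be resolving, and let $R$ consist of the vectors that lie neither in
$E$ nor in a landmark. For the lower bound it suffices to show that
$|R|=o(q^{n+\ell})$.

Suppose that $|R|\geq\eps q^{n+\ell}$ for a fixed $\eps>0$, with $n$ and
$\ell$ large. Apply Cauchy--Schwarz over the cosets of $E$. The number of
pairs $(x,e)$ with $0\neq e\in E$ and $x,x+e\in R$ is at least
\[
        |R|^2q^{-n}-|R|\geq\tfrac12\eps^2q^{n+2\ell}.
\]
So for some nonzero $e\in E$, the set $R\cap(R-e)$ has density at least
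$\eps^2/2$ in some coset of $W$. By Theorem~\ref{thm:FK}, it contains a flat
$x+H$ with $H\leq W$ and $\dim H=m-1$. This flat avoids $E$, so
$\pi x\notin H$. Hence $H+\langle x\rangle$ and $H+\langle x+e\rangle$ are
distinct elements of $\Omega_m$ with the same projection. Every landmark
meets each of them only inside $H$, so they are not distinguished. This is a
contradiction.

For the upper bound, apply Lemma~\ref{lem:sparse-exists} to $V$ with $k=m$.
Discard the members that meet $E$, of which there are at most $[\ell]$. The
remaining partial spread is sparse, lies in $\Omega_m$, and leaves
$o(q^{n+\ell})$ points uncovered. For each uncovered point outside $E$,
apply Lemma~\ref{lem:test} inside a complement of $E$ through that point.
This adds $o(q^{n+\ell})$ landmarks, all in $\Omega_m$. Two elements of
$\Omega_m$ with the same relations to the landmarks contain the same
uncovered points, so they are equal by Lemma~\ref{lem:sparse-resolves}.
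\end{proof}

\section{Primitive coherent configurations}\label{sec:pcc}

Throughout this section $\X$ is a primitive coherent configuration of rank
at least three, with $v$ points and distinguishing number $D$. The notation
$\tO$ hides a fixed power of $\log v$, and all implied constants are
absolute.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $v_0$ such that, whenever $v\geq v_0$,
\[
        \cdim(\X)\leq84D.
\]
Consequently, for all sufficiently large $v$,
\[
        \cdim(\X)
        \leq\min\left\{84D,\left\lceil\frac{2v\ln v}{D}\right\rceil\right\}
        \leq13\sqrt{v\ln v}.
\]
\end{theorem}

The proof has three steps. If $D$ is small, one color contains almost all
pairs, and the other colors form a graph of valency $O(D)$. A random
neighborhood in this graph distinguishes a given pair with high probability,
unless all edges have nearly the same large number of common neighbors. In
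that last case the graph is a union of large cliques, and we finish by
counting along them.

\subsection{The dominant color}

Sun and Wilmes \cite{SunWilmes} reduce to the case of a dominant color by
studying the growth of spheres. We give a short direct proof of the version
we need.

\begin{lemma}\label{lem:dominant}
If $D\leq v^{3/5}/3$, then $v-v_{\max}\leq4D$.
\end{lemma}

\begin{proof}
Choose a color $i\neq0$ whose pairs have $|\Delta(x,y)|=D$. Let $G$ be the
connected graph whose edges are the pairs of color $i$ or $i^*$, and let $k$
be its valency. In this proof, neighbors and distances refer to $G$. By
coherence, the color of a pair determines its distance and its number of
common neighbors.

If $G$ has diameter at most $4$, then $|\Delta(x,y)|\leq4D$ for all $x,y$.
For fixed $x$,
\[
        \sum_y|\Delta(x,y)|=\sum_z\bigl(v-v_{c(z,x)}\bigr)
        \geq v(v-v_{\max}),
\]
and the conclusion follows. So suppose that there are two points at distance
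$5$. Their balls of radius $2$ are disjoint, and every point of either ball
distinguishes them. The common size $\beta$ of such balls therefore
satisfies
\begin{equation}\label{eq:ball}
        k<\beta\leq5D/2,\qquad \beta\leq v/2.
\end{equation}

We need one counting fact. Let $pp'$ be an edge. Suppose that at least $s$
neighbors of $p'$ are at distance $2$ from $p$ and have at most $t$ common
neighbors with $p$. Then
\begin{equation}\label{eq:growth}
        sk\leq2t\beta\leq5tD.
\end{equation}
Indeed, by coherence the supposition holds for each of the at least $k/2$
neighbors $p''$ of $p$ with $c(p,p'')=c(p,p')$. As $p''$ varies, each point
at distance $2$ from $p$ is counted at most $t$ times.

Let $e(z,x)$ be the number of neighbors $y$ of $x$ with
$c(z,y)\neq c(z,x)$. This depends only on $c(z,x)$. It is positive, because
some edge leaves each of the sets $R_j(z)$. Summing over all $z$ and $x$
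gives $vkD$, so $\sum_xe(z,x)=kD$ for each $z$. In particular,
\begin{equation}\label{eq:kD}
        kD\geq v.
\end{equation}

Fix $z$. By \eqref{eq:ball}, there is a point $x$ at distance $a\geq3$ from
$z$ with $e:=e(z,x)\leq2kD/v$. Put $W=R_{c(z,x)}(z)$. Every point of $W$ is
at distance $a$ from $z$ and has exactly $e$ neighbors outside $W$. Let a
shortest path from $z$ to $x$ end with $y',y,x$, and let $h$ be the number
of neighbors of $y$ in $W$.

Each of these $h$ points is at distance $2$ from $y'$. Its common neighbors
with $y'$ are at distance $a-1$ from $z$, so there are at most $e$ of them.
Applying \eqref{eq:growth} to the edge $y'y$ gives
\[
        hk\leq5eD.
\]
Next, at least $k-e-h$ neighbors of $x$ lie in $W$ and are not adjacent to
$y$. Each has at most $h$ common neighbors with $y$ inside $W$, and at most
$e$ outside. Applying \eqref{eq:growth} to the edge $yx$ gives
\[
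        (k-e-h)k\leq5(e+h)D.
\]
Since $k+5D\leq15D/2$, these two inequalities yield
\[
        k^2\leq(k+5D)(e+h)
        \leq\frac{(k+5D)^2e}{k}
        \leq\frac{225D^3}{2v}.
\]
With \eqref{eq:kD} we obtain $v^3\leq225D^5/2<(3D)^5$, contrary to the
hypothesis.
\end{proof}

\subsection{Blind points}

Until the proof of Theorem~\ref{thm:main}, assume that $v$ is large and
$D<\sqrt v\ln v$. By Lemma~\ref{lem:dominant}, one color has valency greater
than $v/2$. We call it \emph{dominant}; it equals its own reverse. The other
nonzero colors are \emph{minor}, and there is at least one.

Let $\Gamma$ be the graph formed by the pairs of minor color. From now on,
adjacency refers to $\Gamma$. Write $\Gamma(x)$ for the neighborhood of $x$,
and put $\Gamma[x]=\Gamma(x)\cup\{x\}$. The graph is connected, and its
valency is
\[
        \rho=v-1-v_{\max}<4D=\tO(\sqrt v).
\]
Any two distinct nonadjacent points have the same number $\kappa$ of common
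neighbors. Counting paths of length two gives $\kappa v_{\max}\leq\rho^2$,
so $\kappa=\tO(1)$.

\begin{lemma}\label{lem:reach}
If $j$ is a minor color and $z\notin\Gamma[x]$, then
$R_j(x)\cap\Gamma(z)\neq\emptyset$. In particular, $\kappa\geq1$ and
$1/v_j=\tO(v^{-1/2})$.
\end{lemma}

\begin{proof}
By primitivity, some arc $(x',w)$ of color $j$ has $x'\notin\Gamma[z]$ and
$w\in\Gamma[z]$. The pair $(x',z)$ is dominant, so $w\neq z$. This proves
the claim for $(x',z)$, and coherence transfers it to every dominant pair.
It follows that $v_j\rho\geq v_{\max}$.
\end{proof}

Fix distinct points $x,y$, and put $\lambda=|\Gamma(x)\cap\Gamma(y)|$. Call
a point $z$ \emph{blind} if $\Gamma(z)\cap\Delta(x,y)=\emptyset$. A neighbor
of $x$ that does not distinguish $x$ from $y$ is also a neighbor of $y$.
Hence
\begin{equation}\label{eq:blind}
        \Gamma(z)\cap\Gamma(x)\subseteq\Gamma(y)
        \qquad\text{for every blind }z.
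\end{equation}
Our aim is to show that only $\tO(v^{0.9})$ points are blind.

\begin{lemma}\label{lem:unequal}
The number of blind points is $\tO(v^{0.9})$, unless
\begin{equation}\label{eq:uniform}
\begin{gathered}
        \text{$x$ and $y$ are adjacent, $\lambda>v^{0.4}$, and every edge
        of $\Gamma$}\\
        \text{has between $\lambda-v^{0.1}$ and $\lambda+v^{0.1}$ common
        neighbors.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be any minor color. By Lemma~\ref{lem:reach} and \eqref{eq:blind},
every blind point outside $\Gamma[x]$ has a neighbor in
$R_j(x)\cap\Gamma(y)$. The number of blind points is therefore at most
\begin{equation}\label{eq:blind-count}
        \rho+1+\rho\,|R_j(x)\cap\Gamma(y)|.
\end{equation}
This settles the case $\lambda\leq v^{0.4}$. Otherwise $\lambda>\kappa$, so
the color $i=c(x,y)$ is minor.

Write $\lambda_j$ for the number of common neighbors of a pair of color $j$,
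so that $\lambda_i=\lambda$. Suppose that $|\lambda_i-\lambda_j|>v^{0.1}$
for some minor color $j$. We count induced paths $(w,u,u')$ inside
$\Gamma(x)$, with middle point $u$. There are at most $\rho^2\kappa$ of
them, since the ends are distinct and nonadjacent.

By coherence, there are $v_i|R_j(x)\cap\Gamma(y)|$ edges between $R_i(x)$
and $R_j(x)$. The ends of such an edge have $\lambda_i$ and $\lambda_j$
neighbors inside $\Gamma(x)$. Call the end with more of them $u$ and the
other end $w$. Then at least $|\lambda_i-\lambda_j|$ neighbors of $u$ in
$\Gamma(x)$ lie outside $\Gamma[w]$, and each gives an induced path
$(w,u,u')$. Thus
\[
        v_i\,|R_j(x)\cap\Gamma(y)|\,|\lambda_i-\lambda_j|\leq\rho^2\kappa.
\]
Lemma~\ref{lem:reach} now gives $|R_j(x)\cap\Gamma(y)|=\tO(v^{0.4})$, and we
conclude by \eqref{eq:blind-count}.
\end{proof}

\subsection{Lines and the upper bound}

Suppose now that \eqref{eq:uniform} holds. Put
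\[
        m=\lceil2\rho/\lambda\rceil=\tO(v^{0.1}),
\]
and call a maximal clique with at least $0.9\lambda$ points a \emph{line}.
The next lemma is a version of the claw argument of Bose \cite{Bose} and
Metsch \cite{Metsch}. Sun and Wilmes \cite{SunWilmes} construct such clique
geometries in coherent configurations under different hypotheses.

\begin{lemma}\label{lem:lines}
Assume \eqref{eq:uniform}. A point outside a line has at most $\kappa$
neighbors on it. Every edge lies on exactly one line, and every point lies
on at least two and at most $m$ lines. Moreover, $\kappa\geq2$.
\end{lemma}

\begin{proof}
A point outside a maximal clique has a non-neighbor in it. Its neighbors in
the clique are common neighbors of that nonadjacent pair. This proves the
first assertion, and shows that two lines share at most $\kappa$ points. An
edge on two lines would then have at least $1.8\lambda-\kappa-2$ common
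neighbors, contrary to \eqref{eq:uniform}.

To find a line on a given edge $uw$, take an independent set $I$ of maximum
size in $\Gamma(u)$. The neighborhoods of any $m$ independent points of
$\Gamma(u)$ would cover at least
\[
        m(\lambda-v^{0.1})-m^2\kappa>\rho
\]
points of $\Gamma(u)$. Hence $|I|<m$. For $a\in I$, let
\[
        C_a=\{b\in\Gamma(u):\Gamma[b]\cap I=\{a\}\}.
\]
This is a clique, since two nonadjacent members could replace $a$ in $I$.
Also $|C_a|\geq\lambda-v^{0.1}-m\kappa\geq0.9\lambda$.

By the maximality of $I$, a point of $\Gamma(u)$ in none of the $C_a$ is
adjacent to two members of $I$. There are at most $m^2\kappa$ such points.
So for some $a$, the point $w$ has at least
\[
        (\lambda-v^{0.1}-m^2\kappa)/m>\kappa
\]
neighbors in $C_a$. It is then adjacent to every other point of $C_a$. Thus
$C_a\cup\{u,w\}$ is a clique, and it extends to a line.

The lines through $u$ partition $\Gamma(u)$, so there are at most
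$\rho/(0.9\lambda-1)\leq m$ of them. If there were only one, then
$\Gamma[u]$ would be a clique. By regularity it would be a component of
$\Gamma$, which is impossible.

Finally, suppose that $\kappa=1$, and take distinct nonadjacent points
$u,z$. They have only one common neighbor, so some line $C$ through $u$
contains no neighbor of $z$. For $b\in C$, let $\phi(b)$ be the common
neighbor of $b$ and $z$. It lies outside $C$, so $b$ is its only neighbor on
$C$, and $\phi$ is injective. Since $|C|>m$, there are distinct $b,b'\in C$
for which $\phi(b)$ and $\phi(b')$ lie on one line through $z$. Then the
nonadjacent points $b$ and $\phi(b')$ have the two common neighbors $b'$ and
$\phi(b)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:geometric}
If \eqref{eq:uniform} holds, the number of blind points is $\tO(v^{0.6})$.
\end{lemma}

\begin{proof}
Let $C$ be the line through $x$ and $y$. Every other line through $x$
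contains at most $\kappa$ neighbors of $y$. So at most $m\kappa$ common
neighbors of $x$ and $y$ lie outside $C$. Discard the points adjacent to one
of these, and the points of $\Gamma[x]$. This removes at most
$m\kappa\rho+\rho+1=\tO(v^{0.6})$ points. By \eqref{eq:blind}, each
remaining blind point belongs to
\[
        T=\{z\notin C:|\Gamma(z)\cap C|=\kappa\}.
\]

Adjacent points $z,z'\in T$ have the same neighbors on $C$. Otherwise some
$u\in C$ is adjacent to $z'$ but not to $z$. Then $u$ and $z$ have
$\kappa+1$ common neighbors, namely $z'$ and the points of
$\Gamma(z)\cap C$.

Now let $C'\neq C$ be a line that meets both $C$ and $T$. All points of
$T\cap C'$ have the same $\kappa$ neighbors on $C$. Since $\kappa\geq2$ and
$|C\cap C'|=1$, one of these neighbors lies outside $C'$. It is adjacent to
all of $T\cap C'$, so $|T\cap C'|\leq\kappa$.

Every point of $T$ lies on such a line $C'$, and there are at most $m|C|$ of
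them. Hence $|T|\leq m\kappa(\rho+1)=\tO(v^{0.6})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D\geq\sqrt v\ln v$, then \eqref{eq:sampling} gives
$\cdim(\X)\leq2\sqrt v+1\leq84D$. Otherwise let $B=\Gamma(z)$ for a uniform
point $z$. By Lemmas~\ref{lem:unequal} and~\ref{lem:geometric},
\[
        \Prob\bigl(B\cap\Delta(x,y)=\emptyset\bigr)=\tO(v^{-0.1})
\]
uniformly over all $x\neq y$. For large $v$, Lemma~\ref{lem:bundle} applies
with $t=21$ and gives
\[
        \cdim(\X)\leq21\rho\leq84D.
\]
Multiplying this bound by \eqref{eq:sampling} shows that
$(\cdim(\X)-1)^2\leq168\,v\ln v$, which proves the last assertion.
\end{proof}

Theorem~\ref{thm:main} gives the optimal order $\sqrt v$ when
$D=O(\sqrt v)$, and sampling gives it when $D=\Omega(\sqrt v\log v)$. The
strongly regular graphs that we know between these ranges are Steiner graphs
and Latin square graphs, and they can be handled directly. A \emph{Steiner
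graph} is the block intersection graph of a Steiner $2$-design. A
\emph{Latin square graph} is the collinearity graph of a net. Complementation
preserves the metric dimension of a primitive strongly regular graph, so we
may assume that the valency is less than $v/2$.

\begin{corollary}\label{cor:srg}
Let $G$ be a primitive strongly regular graph with $v$ vertices and valency
$k<v/2$. Then $\mu(G)=O(\sqrt v)$ if $k=O(\sqrt v)$, if
$k=\Omega(\sqrt v\log v)$, or if $G$ is a Steiner graph or a Latin square
graph.
\end{corollary}

\begin{proof}
By \eqref{eq:sampling}, we may assume that $v$ is large and
$D<\sqrt v\ln v$. Lemma~\ref{lem:dominant} gives $k<4D$, and clearly
$D\leq2k+2$. The first two cases follow from Theorem~\ref{thm:main}. In the
other two we have $k=O(\sqrt v\log v)$.

Suppose that $G$ comes from a design with $N$ points, block size $m$, and
$r$ blocks on each point. Then $r^2/2\leq v\leq r^2$ and $k=m(r-1)$, so
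$m=O(\log v)$ and $N\geq r\geq\sqrt v$. Let $B$ be the set of blocks through
a uniform point $p$. Given distinct blocks $x,y$, choose
$a\in x\setminus y$. The block through $p$ and $a$ distinguishes them,
unless $p$ lies on $x$ or on one of the $m$ blocks joining $a$ to $y$. This
has probability at most $(m+m^2)/N=\tO(v^{-1/2})$.

Suppose that $G$ comes from a net of order $\sqrt v$ with $m\geq2$ parallel
classes. Again $m=O(\log v)$. Let $B$ be the union of a uniform line from
each of two fixed classes. Given $x\neq y$, choose a line through $x$ that
misses $y$. All but $m-1$ of its points distinguish $x$ from $y$, and one of
the two random lines meets it in a uniform point. The failure probability is
again $\tO(v^{-1/2})$.

In both cases $|B|=O(\sqrt v)$, and Lemma~\ref{lem:bundle} applies with
$t=5$.
\end{proof}

\section{Further questions}\label{sec:questions}

The following problems remain open.
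\begin{enumerate}[label=(\arabic*), leftmargin=2.2em]
\item Does every primitive coherent configuration of rank at least three
have class dimension $O(\sqrt v)$? The critical case is a strongly regular
graph in which nonadjacent vertices have about $\log v$ common neighbors and
there are no large cliques. A resolving set must dominate all but one
vertex. For general graphs of diameter two, $\sqrt{v\log v}$ is the correct
order for domination \cite{DHHY}, so a positive answer would have to make
further use of regularity.

\item Find the second-order term of $\mu(G_q(n,k))$. Our lower bound for it
is governed by the largest subset of $\F_q^n$ with no affine $k$-flat. How
quickly may $k$ or $q$ grow with $n$ before the formula $q^n/(q^k-1)$ fails?

\item Does $\mu(H_q(n,d))/q^n$ converge for fixed $q$ and $d$? For large
$d$, is its order $dq^{1-d}$, $d^2q^{1-d}$, or something in between?

\item The leading constant for dual polar graphs, asked for in
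\cite{Vazquez}, is not addressed here. Is there a covering obstruction in
that family as well?
\end{enumerate}

\end{document}
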